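\documentclass[a4paper,11pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,esint,enumitem}
\usepackage[textwidth=15cm,centering]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb{R}}
\newcommand{\NN}{\mathscr{N}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\UU}{\mathscr{U}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\eps}{\varepsilon}
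\renewcommand{\d}{\,\mathrm{d}}
\newcommand{\step}[2]{\medskip\noindent\emph{Step #1 (#2).}}

\title{Sharp regularity and convergence for a non-local model\\
of nematic liquid crystals with finite second moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study minimisers of a mean-field free energy for nematic liquid crystals in the large-domain limit. Canevari and Taylor proved a small-energy H\"older estimate, with some positive exponent, and locally uniform convergence away from defects. They required the interaction kernel to have a moment of order $q>7/2$ and its gradient a moment of order $\nu>1$, and asked whether less would suffice. For kernels that are only integrable with finite second moment, we prove Lipschitz and $W^{2,p}$ estimates down to the interaction length, and uniform convergence away from defects, up to the boundary if the data are Lipschitz. For every $q\geq2$ and $0\leq\nu\leq1$, the best uniform H\"older exponent is exactly $q/(q+1-\nu)$. When $\nu=1$, minimisers are uniformly Lipschitz and converge in $C^1$, locally away from defects. With no condition on the gradient of the kernel, all uniform H\"older estimates may fail.
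\end{abstract}

\section{Introduction}

\subsection{Variational models and their large-domain limits}

A nematic liquid crystal is a fluid of rod-like molecules which share, locally, a preferred orientation. It can be described at several levels of detail. The Oseen-Frank theory records only the preferred direction, the Landau-de Gennes theory records a matrix of second moments, and mean-field theories start from the interactions between pairs of molecules. In a large sample the last two descriptions should reduce to the first, and it is natural to ask how strong this convergence is.

Minimisers of Oseen-Frank type energies are smooth outside a closed set of zero length, by the work of Hardt, Kinderlehrer and Lin~\cite{HKL} and Luckhaus~\cite{Lu}. For the one-constant Landau-de Gennes energy, Majumdar and Zarnescu~\cite{MZ} proved uniform convergence away from this set. Nguyen and Zarnescu~\cite{NZ} obtained convergence of the derivatives, and Fu, Wang and Wang~\cite{FWW} found optimal estimates across the singularities. Anisotropic elastic energies, which have no known monotonicity formula, were treated by Contreras and Lamy~\cite{CL}, who proved H\"older estimates up to the boundary; see also Feng and Hong~\cite{FH}.

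For mean-field energies, the Oseen-Frank limit was established by Liu and Wang~\cite{LW} and, as a $\Gamma$-limit for kernels with finite second moment, by Taylor~\cite{T}. The convergence of the associated linear operators has been studied recently by Abels, Hurm and Knopf~\cite{AHK}. The closest work to ours, and to our knowledge the strongest on the convergence of minimisers, is that of Canevari and Taylor~\cite{CT}. They proved an interior H\"older bound, with some exponent $\mu\in(0,1)$, on balls where the energy is small, and deduced locally uniform convergence away from the singular set. Their kernel $K\in W^{1,1}$ satisfies
\begin{equation}\label{CThyp}
 \int_{\R^3}|z|^q|K(z)|\d z+\int_{\R^3}|z|^\nu|\nabla K(z)|\d z<+\infty
\end{equation}
for some $q>7/2$ and $\nu>1$. Whether their theorems survive under weaker assumptions, such as those of the $\Gamma$-convergence result, is left open in~\cite[Remark~2.4]{CT}. The question has physical content. The dispersion forces behind the Maier-Saupe theory~\cite{MS} decay like $|z|^{-6}$, so they have moments of order $q<3$ only.

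This paper answers the question. Uniform convergence holds as soon as the second moment is finite, which is the condition for the limit energy to be defined. The H\"older estimate is false in that generality, but it holds under~\eqref{CThyp} for all $q\geq2$ and $\nu\geq0$, and we find the best exponent. For the kernels of~\cite{CT}, and for smooth kernels with a $|z|^{-6}$ tail, we obtain Lipschitz bounds and $C^1$ convergence.

\subsection{The non-dimensional model}

We work with the macroscopic form of the free energy derived in~\cite{T,CT}. Let $\Omega\subseteq\R^3$ be a bounded, smooth domain, let $u\colon\R^3\to\R^m$ be the order parameter, and let $\eps>0$ be the ratio of the interaction length to the size of the sample. With $K_\eps(z):=\eps^{-3}K(z/\eps)$, the energy is
\begin{equation}\label{meanfield}
 \frac1{\eps^2}\int_\Omega\psi_s(u)\d x-\frac1{2\eps^2}\int_{\R^3\times\R^3}K_\eps(x-y)u(x)\cdot u(y)\d x\d y.
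\end{equation}
The convex function $\psi_s$ accounts for entropy. The main example is the potential of Ball and Majumdar~\cite{BM}.

\section{Technical assumptions and main results}

\paragraph*{Assumptions on the kernel.} The following is assumed throughout.
\begin{enumerate}[label=(K)]
 \item $K\in L^1(\R^3,\mathrm{Sym}(m))$ is even, positive semi-definite a.e., positive definite on a set of positive measure, and $\int|z|^2|K(z)|\d z<+\infty$.
\end{enumerate}
Given $q\geq2$ and $0\leq\nu\leq1$, we say that $(\mathrm K_{q,\nu})$ holds if, in addition, $K\in W^{1,1}$ satisfies~\eqref{CThyp}. This is assumed only where stated. We set
\[
 \mu(q,\nu):=\frac{q}{q+1-\nu}\in[2/3,1].
\]
The assumptions of~\cite{CT} imply (K) and $(\mathrm K_{2,1})$, and $\mu(2,1)=1$.

\paragraph*{Assumptions on the potential.} These are the same as in~\cite{CT}, and are also in force throughout. Let $\bar K:=\int K$ and $\psi_b(y):=\psi_s(y)-\frac12\bar Ky\cdot y+c_0$, where $c_0$ is such that $\inf\psi_b=0$.
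\begin{enumerate}[label=(H\textsubscript{\arabic*})]
 \item $\psi_s\colon\R^m\to(-\infty,+\infty]$ is convex, $\QQ:=\{\psi_s<+\infty\}$ is a bounded open set containing $0$, and $\psi_s(y)\to+\infty$ as $y\to\partial\QQ$.
 \item $\psi_s\in C^2(\QQ)$ and $\nabla^2\psi_s\geq c_*I$ for some $c_*>0$.
 \item $\NN:=\psi_b^{-1}(0)$ is a smooth, compact, connected manifold without boundary. For each $\zeta\in\NN$, the matrix $\nabla^2\psi_b(\zeta)$ is positive definite on $(\T_\zeta\NN)^\perp$.
\end{enumerate}

\paragraph*{The admissible class and the limit energy.} For a Borel set $G\subseteq\R^3$, let
\[
 F_\eps(u,G):=\frac1{4\eps^2}\int_{G\times G}K_\eps(x-y)\cdot(u(x)-u(y))^{\otimes2}\d x\d y+\frac1{\eps^2}\int_{G\cap\Omega}\psi_b(u)\d x,
\]
and let $E_\eps(u):=F_\eps(u,\R^3)$. A boundary datum is a map such that
\begin{equation}\tag{BD}\label{BD}
 u_{\mathrm{bd}}\in H^1(\R^3,\QQ),\qquad u_{\mathrm{bd}}\in\NN\ \text{ a.e.\ in }\Omega.
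\end{equation}
Let $\mathscr A$ be the class of measurable maps $u\colon\R^3\to\QQ$ with $\psi_s(u)\in L^1(\Omega)$ and $u=u_{\mathrm{bd}}$ outside $\Omega$. On $\mathscr A$, the functional $E_\eps$ differs from~\eqref{meanfield} by a constant. It has a minimiser by~\cite[Proposition~3.1]{CT}, whose proof needs only $K\in L^1$.

More generally, we call $u\colon\R^3\to\QQ$ a \emph{minimiser in $\Omega$} if it minimises $E_\eps$ among the $\QQ$-valued maps that agree with it outside $\Omega$. Here the interactions between two points of $\R^3\setminus\Omega$, which are the same for all competitors, are discarded. Such a map is continuous in $\Omega$ (Lemma~\ref{lem:EL}).

The limit problem is to minimise
\[
 E_0(u):=\int_\Omega L\nabla u\cdot\nabla u,\qquad L\xi\cdot\xi:=\frac14\int_{\R^3}K(z)\cdot(\xi z)^{\otimes2}\d z,
\]
in $\mathscr A_0:=\{u\in\mathscr A\cap H^1(\R^3,\R^m)\colon u\in\NN\text{ a.e.\ in }\Omega\}$. The form $L$ is positive definite on $\R^{m\times3}$, because a set of positive measure is not contained in a plane. The singular set of $u_0\in\mathscr A_0$ is
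\[
 S[u_0]:=\Big\{x\in\overline\Omega\colon\liminf_{\rho\to0}\rho^{-1}\int_{B_\rho(x)}|\nabla u_0|^2>0\Big\}.
\]

\paragraph*{Main results.} We fix an even probability density $\varphi\in C^\infty_{\mathrm c}(B_1)$ and write $\varphi_\eps:=\eps^{-3}\varphi(\cdot/\eps)$ and $\bar u:=\varphi_\eps*u$.

\begin{mainthm}[Interior $\eta$-regularity]\label{th:int}
There exist $\eta,\eps_*,M>0$, depending only on $K$ and $\psi_s$, with the following property. Let $B_{r_0}(x_0)\subseteq\Omega$, let $\eps\leq\eps_*r_0$, and let $u$ be a minimiser in $\Omega$ with
\begin{equation}\label{small}
 r_0^{-1}F_\eps(u,B_{r_0}(x_0))\leq\eta^2.
\end{equation}
\begin{enumerate}[label=\textup{(\roman*)}]
 \item For all $x,y\in B_{r_0/2}(x_0)$, we have $|u(x)-u(y)|\leq M(|x-y|+\eps)/r_0$.
 \item For each $p\in[1,\infty)$ there is $M_p=M_p(K,\psi_s)$ such that
 \[
  \fint_{B_{r_0/2}(x_0)}\Big(|\nabla^2\bar u|+\frac{|u-\bar u|+\dist(u,\NN)}{\eps^2}\Big)^p\leq M_p\,r_0^{-2p}.
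 \]
 \item If $(\mathrm K_{q,\nu})$ holds and $\mu=\mu(q,\nu)$, then $r_0^\mu[u]_{C^\mu(B_{r_0/2}(x_0))}\leq M'$, where $M'=M'(K,\psi_s,q,\nu)$. For $\nu=1$ this is a Lipschitz bound.
\end{enumerate}
\end{mainthm}

\begin{mainthm}[$\eta$-regularity up to the boundary]\label{th:bdry}
Let $0<\mu<1$ and $\Gamma\geq0$. There exist $\eta,\eps_*,M>0$, depending only on $K,\psi_s,\Omega,\mu,\Gamma$, with the following property. Let $B=B_{r_0}(x_0)$ be any ball with $r_0\leq1$, let $\eps\leq\eps_*r_0$, and let $u$ be a minimiser in $\Omega$ that satisfies~\eqref{small}. Suppose that $u$ is $(\Gamma/r_0)$-Lipschitz on $B\setminus\Omega$ and maps $B\cap\partial\Omega$ into $\NN$. Then
\[
 |u(x)-u(y)|\leq M\Big(\frac{|x-y|+\eps}{r_0}\Big)^\mu\qquad\text{for }x,y\in B_{r_0/2}(x_0).
\]
If $(\mathrm K_{q,\nu})$ holds and $\mu\leq\mu(q,\nu)$, then also $r_0^\mu[u]_{C^\mu(\Omega\cap B_{r_0/2}(x_0))}\leq M'$, where $M'$ depends on $q,\nu$ as well.
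\end{mainthm}

\begin{mainthm}[Convergence]\label{th:conv}
Assume~\eqref{BD}, and let $u_\eps$ minimise $E_\eps$ in $\mathscr A$. Along a subsequence $\eps\to0$, there is a minimiser $u_0$ of $E_0$ in $\mathscr A_0$ such that:
\begin{enumerate}[label=\textup{(\roman*)}]
 \item $u_\eps\to u_0$ locally uniformly in $\Omega\setminus S[u_0]$, and $\bar u_\eps\to u_0$ in $C^{1,\alpha}_{\mathrm{loc}}(\Omega\setminus S[u_0])$ for all $\alpha<1$;
 \item if $(\mathrm K_{2,1})$ holds, then $u_\eps\to u_0$ in $C^1_{\mathrm{loc}}(\Omega\setminus S[u_0])$;
 \item if $u_{\mathrm{bd}}$ is Lipschitz on $U\setminus\Omega$ for a neighbourhood $U$ of $\partial\Omega$, then $u_\eps\to u_0$ locally uniformly in $\overline\Omega\setminus S[u_0]$.
\end{enumerate}
\end{mainthm}

The last result shows that the exponent $\mu(q,\nu)$ is the best possible, and that the term $\eps$ in Theorem~\ref{th:int}(i) cannot be dropped.

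\begin{mainthm}[Optimality]\label{th:sharp}
Let $\Omega=B_1$. Let $\psi_s$ and a positive definite matrix $\bar K$ satisfy \textup{(H\textsubscript1)--(H\textsubscript3)}, and let $q\geq2$, $0\leq\nu<1$. There exist a smooth kernel with integral $\bar K$ that satisfies \textup{(K)} and $(\mathrm K_{q,\nu})$, a datum that satisfies~\eqref{BD} and is constant near $\overline\Omega$, and a sequence $\eps_j\to0$ with the following property. For any minimisers $u_j$ of $E_{\eps_j}$ in $\mathscr A$ and any $r\in(0,1)$,
\begin{equation}\label{failure}
 F_{\eps_j}(u_j,B_1)\to0\qquad\text{and}\qquad[u_j]_{C^\mu(B_r)}\to+\infty
\end{equation}
for all $\mu>\mu(q,\nu)$. There is also an example with a smooth kernel that satisfies \textup{(K)} and has finite moments of all orders, in which~\eqref{failure} holds for all $\mu>0$.
\end{mainthm}

Large and small scales are handled separately, as in~\cite{CL,CT}. In~\cite{CT}, distant interactions are bounded by means of the $L^\infty$-norm of $u$, and the decay of the energy is used down to a radius $\eps^\gamma$ with $\gamma<1$. We bound them instead by the energy on translates of the ball, and iterate over all centres at once. The decay then reaches the radius $\eps$, as in the compactness method of Avellaneda and Lin~\cite{AL}. The decay lemma follows the scheme of~\cite{HKL}, which combines a hybrid inequality with a blow-up. Our competitor is a mollification with variable radius, in the spirit of Schoen and Uhlenbeck~\cite{SU}. To reach the exponent $1$ we prove an $L^p$ estimate for the linearised operator, in which Wiener's lemma makes up for the limited smoothness of the symbol.

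\begin{remark}
Theorem~\ref{th:bdry} fails for $\mu=1$. If $\Omega$ is a ball, $\NN$ is a circle and $K$ is scalar and radial, then the phase of $u_0$ is harmonic, and a harmonic function with Lipschitz boundary values need not be Lipschitz. We do not prove a boundary Lipschitz estimate for smoother data.
\end{remark}

\section{Preliminary results}

We write $a\lesssim b$ for $a\leq Cb$, where $C$ depends only on $K$, $\psi_s$ and the fixed parameters of the statement at hand. The nearest-point projection $\pi$ onto $\NN$ is smooth and Lipschitz on a closed tubular neighbourhood $\UU\subseteq\QQ$ of $\NN$. If $u$ is a minimiser in $\Omega$, then $u(x_0+r\,\cdot)$ is a minimiser in $(\Omega-x_0)/r$ with parameter $\eps/r$, and all energies are multiplied by $r^{-1}$. We set
\[
 \kappa(t):=\int_{|z|\geq1/t}|z|^2|K(z)|\d z,\qquad\text{so that }\kappa(t)\to0\text{ as }t\to0.
\]

\subsection{The Euler-Lagrange equations}

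Let $\Lambda:=\nabla\psi_s$. By (H\textsubscript2), and because $\nabla\psi_b=0$ on $\NN$,
\begin{equation}\label{Lambda}
 c_*|y-y'|\leq|\Lambda(y)-\Lambda(y')|\quad\text{on }\QQ,\qquad\Lambda(\zeta)=\bar K\zeta\quad\text{on }\NN.
\end{equation}
We also define $\LL_\eps f(x):=\eps^{-2}\int K(z)(f(x)-f(x+\eps z))\d z$. The first lemma is essentially in~\cite[Section~3.1]{CT}.

\begin{lemma}\label{lem:EL}
A minimiser $u$ in $\Omega$ has a representative that is continuous in $\Omega$ and satisfies
\begin{equation}\label{EL}
 \Lambda(u(x))=\int_{\R^3}K(z)u(x+\eps z)\d z\qquad\text{for all }x\in\Omega,
\end{equation}
that is, $\LL_\eps u+\eps^{-2}\nabla\psi_b(u)=0$. In $\Omega$, it takes values in a compact convex set $\QQ_0\subseteq\QQ$ that depends only on $K,\psi_s$, and $\dist^2(u,\NN)\lesssim\psi_b(u)$.
\end{lemma}
\begin{proof}
Bounded variations supported in $\{x\in\Omega\colon\dist(u(x),\partial\QQ)>1/n\}$, $n\in\mathbb N$, give~\eqref{EL} almost everywhere. The right-hand side is bounded and uniformly continuous, so $u$ is continuous by~\eqref{Lambda}. By convexity, $\psi_s(u)\leq\psi_s(0)+\Lambda(u)\cdot u\leq C$, and we take $\QQ_0:=\{\psi_s\leq C\}$. The last claim follows from (H\textsubscript3) and compactness.
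\end{proof}

The next lemma turns averaged bounds into pointwise ones, although $K$ may be unbounded.

\begin{lemma}\label{lem:sup}
Let $0<\beta\leq2$, $0<s'<s\leq1$ and $\eps\leq1$. Let $w\colon\R^3\to[0,C_0]$ be a measurable function such that, for all $x\in B_s$,
\[
 w(x)\leq C_0\int_{\R^3}|K(z)|\,w(x+\eps z)\d z+C_0\eps^\beta,\qquad\fint_{B_\eps(x)}w\leq C_0\eps^\beta.
\]
Then $w\leq C\eps^\beta$ on $B_{s'}$, where $C=C(K,C_0,s-s')$.
\end{lemma}
\begin{proof}
Let $k_N:=|K|-\min(|K|,N)\mathbf 1_{B_N}$, and choose $N\geq1$ so that $C_0\int k_N(1+|z|)^2\d z\leq1/2$. Let $\omega(x):=\eps+(s-|x|)_+$ and $Y:=\sup\omega^\beta w<+\infty$. If $\omega(x)\leq(N+1)\eps$, then $\omega(x)^\beta w(x)\leq C\eps^\beta$. Otherwise, $B_{N\eps}(x)$ is covered by $C(N)$ balls of radius $\eps$ centred in $B_s$, and so
\[
 w(x)\leq C\eps^\beta+C_0Y\int k_N(z)\,\omega(x+\eps z)^{-\beta}\d z.
\]
Since $\omega(x)\leq(1+|z|)\,\omega(x+\eps z)$, we obtain $Y\leq C\eps^\beta+Y/2$.
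\end{proof}

The gradient of $K$ matters only below the scale $\eps$.

\begin{lemma}\label{lem:micro}
Assume $(\mathrm K_{q,\nu})$, and let $0<\mu\leq\mu(q,\nu)$. If a minimiser $u$ in $\Omega$ satisfies $|u(x)-u(y)|\lesssim(|x-y|+\eps)^\mu$ on $B_{5/8}$, then $[u]_{C^\mu(\Omega\cap B_{1/2})}\lesssim1$.
\end{lemma}
\begin{proof}
It is enough to compare $x$ and $x+\eps t$ in $\Omega\cap B_{1/2}$, with $|t|\leq1$. As $u$ is bounded, $|u(x+\eps z)-u(x)|\lesssim\eps^\mu(1+|z|)^\mu$ for all $z\in\R^3$. The function $J(z):=K(z-t)-K(z)$ has zero integral, so~\eqref{Lambda} and~\eqref{EL} give
\[
 c_*|u(x+\eps t)-u(x)|\leq\Big|\int J(z)(u(x+\eps z)-u(x))\d z\Big|\lesssim\eps^\mu\int|J|(1+|z|)^\mu\d z.
\]
We have $\int|J|(1+|z|)^\nu\lesssim|t|$ and $\int|J|(1+|z|)^q\lesssim1$. The number $\mu_*:=\mu(q,\nu)$ satisfies $\mu_*=\mu_*\nu+(1-\mu_*)q$. By H\"older's inequality, $\int|J|(1+|z|)^{\mu_*}\lesssim|t|^{\mu_*}\leq|t|^\mu$.
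\end{proof}

\subsection{Translation and Poincar\'e-type inequalities}

Rather than $F_\eps$, we will use the measure $\EE(G):=\int_Ge_\eps(u)$, where
\[
 e_\eps(u)(x):=\frac1{4\eps^2}\int_{\R^3}K(z)\cdot(u(x+\eps z)-u(x))^{\otimes2}\d z+\frac{\mathbf 1_\Omega(x)}{\eps^2}\psi_b(u(x)).
\]
Since $\QQ$ is bounded,
\begin{equation}\label{FE}
 F_\eps(u,G)\leq\EE(G),\qquad\EE(B_{15/16})\leq F_\eps(u,B_1)+C\kappa(16\eps).
\end{equation}
We write $\osc(x,r):=\big(\fint_{B_r(x)}\fint_{B_r(x)}|u(y)-u(y')|^2\d y\d y'\big)^{1/2}$.

\begin{lemma}\label{lem:transl}
For any measurable $u\colon\R^3\to\QQ$, any Borel set $G$ and any $h\in\R^3$,
\begin{equation}\label{transl}
 \|u(\cdot+h)-u\|^2_{L^2(G)}\lesssim(|h|+\eps)^2\sup_{0\leq s\leq1}\EE(G+sh).
\end{equation}
Moreover,
\begin{equation}\label{Poinc}
 \osc(x,r)^2\lesssim r^{-1}\EE(B_{3r}(x))\qquad\text{for }r\geq\eps.
\end{equation}
\end{lemma}
\begin{proof}
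There are $k>0$ and a bounded set $Z$ of positive measure on which $K\geq kI$. Choose $a>0$ so that $|Z\cap(Z+t)|\geq|Z|/2$ for $|t|\leq a$. For such $t$, write
\[
 u(x+\eps t)-u(x)=\big[u(x+\eps z)-u(x)\big]-\big[u(x+\eps t+\eps(z-t))-u(x+\eps t)\big].
\]
We square and integrate over $x\in G$ and $z\in Z\cap(Z+t)$, and find
\[
 \|u(\cdot+\eps t)-u\|^2_{L^2(G)}\lesssim\eps^2\big(\EE(G)+\EE(G+\eps t)\big).
\]
Dividing $h$ into $\lceil|h|/(a\eps)\rceil$ equal steps proves~\eqref{transl}. To obtain~\eqref{Poinc}, take $G=B_r(x)$ and integrate over $|h|\leq2r$.
\end{proof}

We will use the following form of the Riesz-Kolmogorov criterion. Let $G$ be a ball or $\R^3$. Suppose that $v_j$ is bounded in $L^2(G)$ and that $\|v_j(\cdot+h)-v_j\|_{L^2(G)}\leq C(|h|+\eps_j)$ for all $h$, with $\eps_j\to0$. Then a subsequence converges in $L^2_{\mathrm{loc}}(G)$ to a map $v$ with $\|\nabla v\|_{L^2(G)}\leq\sqrt3\,C$. Indeed, $\varphi_s*v_j$ is precompact for fixed $s$, and is within $C(s+\eps_j)$ of $v_j$.

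\subsection{Convergence of the energy density}

The next result is a variant of the $\Gamma$-convergence theorem of~\cite{T}; compare also~\cite{BBM} and~\cite[Section~3.3]{CT}.

\begin{proposition}\label{prop:energy}
Assume~\eqref{BD}, and let $u_\eps\in\mathscr A$ satisfy $E_\eps(u_\eps)\leq\inf_{\mathscr A}E_\eps+\mathrm o(1)$. Along a subsequence, $u_\eps$ converges in $L^2(\R^3)$ to a minimiser $u_0$ of $E_0$ in $\mathscr A_0$, and $e_\eps(u_\eps)\to L\nabla u_0\cdot\nabla u_0$ in $L^1(\R^3)$.
\end{proposition}
\begin{proof}
For $w\in\mathscr A_0$, Jensen's inequality gives $E_\eps(w)\leq\int_{\R^3}L\nabla w\cdot\nabla w$. Hence $E_\eps(u_\eps)$ is bounded. By~\eqref{transl} and Fatou's lemma, a subsequence converges in $L^2$ to some $u_0\in\mathscr A_0$. The maps
\[
 W_\eps(x,z):=\frac1{2\eps}K(z)^{1/2}(u_\eps(x+\eps z)-u_\eps(x))
\]
are bounded in $L^2(\R^6)$. Moving the difference quotient onto a test function shows that they converge weakly to $W_0:=\frac12K(z)^{1/2}\nabla u_0(x)z$. Thus, for all $w\in\mathscr A_0$,
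\[
 \int_{\R^3}L\nabla u_0\cdot\nabla u_0=\|W_0\|^2_{L^2}\leq\liminf\|W_\eps\|^2_{L^2}\leq\limsup E_\eps(u_\eps)\leq\int_{\R^3}L\nabla w\cdot\nabla w.
\]
So $u_0$ is a minimiser. The choice $w=u_0$ shows that $W_\eps\to W_0$ strongly and that the potential energy tends to zero.
\end{proof}

\subsection{An $L^p$ estimate for the linearised operator}

Fix $1<p<\infty$ and $\zeta\in\NN$, and write $\|\cdot\|_p$ for the norm of $L^p(\R^3)$. Let $P$ be the orthogonal projection onto $\T_\zeta\NN$, let $P^\perp:=I-P$ and let $A:=\nabla^2\psi_b(\zeta)$. Then $A\geq0$, $AP=0$ and $|P^\perp y|\lesssim|Ay|$. Given a bounded, compactly supported map $f\colon\R^3\to\R^m$, we set
\begin{gather*}
 f_1:=(1-\eps^2\Delta)^{-1}f,\qquad f_2:=f-f_1=-\eps^2\Delta f_1,\\
 \|f\|_*:=\|\nabla^2f_1\|_p+\eps^{-2}\|f_2\|_p+\eps^{-2}\|P^\perp f\|_p.
\end{gather*}
The map $f_1$ is the convolution of $f$ with a probability density, and $\|\nabla^2f_1\|_p\lesssim\eps^{-2}\|f_2\|_p$ by the Calder\'on-Zygmund inequality. Since $K$ is even and has finite second moment,
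\begin{equation}\label{Lbound}
 \|\LL_\eps g\|_p\lesssim\min\big(\|\nabla^2g\|_p,\ \eps^{-2}\|g\|_p\big).
\end{equation}

\begin{proposition}\label{prop:Lp}
We have $\|f\|_*\lesssim\|(\LL_\eps+\eps^{-2}A)f\|_p$, uniformly in $\eps$ and $\zeta$.
\end{proposition}
\begin{proof}
By scaling, assume $\eps=1$. The symbol of the operator is
\[
 \mathsf M(\xi):=\ell(\xi)+A,\qquad\ell(\xi):=\int K(z)(1-\cos(z\cdot\xi))\d z.
\]
It is positive definite for $\xi\neq0$, and tends to $\bar K+A>0$ at infinity. It suffices to show that $\mathsf t\,\mathsf M^{-1}$ is an $L^p$ multiplier, where $\mathsf t:=|\xi|^2/(1+|\xi|^2)$. Indeed, this bounds $f_2$ and $\nabla^2f_1$, then $\LL_1f$ by~\eqref{Lbound}, and finally $Af$. Let $\chi\in C^\infty_{\mathrm c}(B_2,[0,1])$ equal $1$ on $B_1$, and let $\chi_\rho:=\chi(\cdot/\rho)$.

\step1{Low frequencies} Let $\ell_0(\xi):=\frac12\int K(z)(z\cdot\xi)^2\d z$. This is a homogeneous quadratic polynomial, and $|(\ell_0+A)^{-1}|\lesssim|\xi|^{-2}$. Differentiating the inverse, we see that $\mathsf n:=|\xi|^2(\ell_0+A)^{-1}$ satisfies $|\nabla^k\mathsf n|\leq C_k|\xi|^{-k}$ for all $k$. By Mikhlin's theorem~\cite[Chapter~IV]{St}, $\mathsf n$ is an $L^p$ multiplier, and so are the functions $\xi_i\xi_j/|\xi|^2$. By Taylor's formula,
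\[
 \mathsf r_\rho:=\chi_\rho\frac{\ell-\ell_0}{|\xi|^2}=\sum_{i,j}\frac{\xi_i\xi_j}{|\xi|^2}\int_{\R^3}\!\int_0^1K(z)z_iz_j(1-s)\,\chi_\rho(\xi)\big(\cos(sz\cdot\xi)-1\big)\d s\d z.
\]
The function $\chi_\rho(\xi)(\cos(y\cdot\xi)-1)$ is the Fourier transform of a function whose $L^1$-norm is at most $\|\check\chi(\cdot+\rho y)-\check\chi\|_1\lesssim\min(1,\rho|y|)$. Hence the multiplier norm of $\mathsf r_\rho$ is at most
\[
 C\int|z|^2|K(z)|\min(1,\rho|z|)\d z,
\]
which tends to zero with $\rho$. Fix $\rho$, independently of $\zeta$, so that $\mathsf n\,\mathsf r_\rho$ has multiplier norm at most $1/2$. By the Neumann series, $(I+\mathsf n\,\mathsf r_\rho)^{-1}\mathsf n$ is a multiplier. It coincides with $|\xi|^2\mathsf M^{-1}$ on $B_\rho$. Therefore $\chi_{\rho/2}\,\mathsf t\,\mathsf M^{-1}$ is a multiplier.

\step2{High frequencies} Let $\mathcal W$ be the Banach algebra of functions $c+\hat g$, with $c\in\mathbb C$ and $g\in L^1$. Its elements are $L^p$ multipliers. Wiener's lemma~\cite{Ru} states that an element which vanishes nowhere on $\R^3\cup\{\infty\}$ is invertible in $\mathcal W$. The matrix $\tilde{\mathsf M}:=\mathsf M+\chi_{\rho/4}I$ has entries in $\mathcal W$ and is positive definite on $\R^3\cup\{\infty\}$. Applying Wiener's lemma to its determinant, we find that $\tilde{\mathsf M}^{-1}$ has entries in $\mathcal W$. Their norms are continuous in $\zeta\in\NN$, hence bounded. Since $\mathsf t\in\mathcal W$, it follows that $(1-\chi_{\rho/2})\,\mathsf t\,\mathsf M^{-1}=(1-\chi_{\rho/2})\,\mathsf t\,\tilde{\mathsf M}^{-1}$ is a multiplier.
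\end{proof}

\section{Proof of the main results}

\subsection{A hybrid inequality}

Interior and boundary balls will be treated together.

\begin{definition}
Let $0\leq\tau\leq1/4$ and $\gamma\geq0$. A minimiser $u$ in $\Omega$ is \emph{$(\tau,\gamma)$-flat} in a ball $B$ if:
\begin{enumerate}[label=(\alph*)]
 \item $\Omega\cap B=\{x\in B\colon x\cdot e+f(x)>0\}$ for a unit vector $e$ and a $\tau$-Lipschitz function $f\colon\R^3\to\R$;
 \item there is a $\gamma$-Lipschitz map $g\colon\R^3\to\R^m$ with $u=g$ on $B\setminus\Omega$ and $g(B\cap\partial\Omega)\subseteq\NN$.
\end{enumerate}
\end{definition}

If $B\subseteq\Omega$, then $u$ is $(0,0)$-flat in $B$. For each $\tau>0$, condition~(a) holds in all sufficiently small balls, since $\Omega$ is smooth. It implies that, whenever $B_s(x)\subseteq B$,
\begin{equation}\label{density}
 B_{s/4}(x+se/2)\subseteq\Omega\ \text{ if }x\in\Omega,\qquad B_{s/4}(x-se/2)\cap\Omega=\emptyset\ \text{ if }x\notin\Omega.
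\end{equation}

\begin{lemma}\label{lem:hybrid}
There exist $c_1,C>0$, depending only on $K,\psi_s$, with the following property. Let $\eps\leq\lambda\leq1/100$, let $u$ be $(1/4,\gamma)$-flat in $B_3$, and set
\[
 E:=\EE(B_3),\qquad T:=\sup_{|h|\geq\lambda}|h|^{-2}\|u(\cdot+h)-u\|^2_{L^2(B_2)}.
\]
If $\gamma^2+E/\lambda\leq c_1$, then for all $c\in\R^m$
\[
 \EE(B_1)\leq C\Big(\lambda E+\lambda^{-2}\|u-c\|^2_{L^2(B_3)}+\gamma^2+\kappa(\eps/\lambda)(E+T)\Big).
\]
\end{lemma}
\begin{proof}
Constants in this proof do not depend on $\lambda$ or $\gamma$.

\step1{The competitor} Apply the weak type $(1,1)$ maximal inequality to the image of $\EE|_{B_3}$ under $x\mapsto|x|$. This gives $\rho\in(1,2)$ such that the shells $\Sigma_s:=\{x\in B_3\colon||x|-\rho|\leq s\}$ satisfy
\begin{equation}\label{shell}
 \EE(\Sigma_s)\lesssim sE\qquad\text{for all }s>0.
\end{equation}
Let $D:=\Omega\cap B_\rho$. For $x\in B_{5/2}$, define $d=d(x):=\max\{\eps,\min\{\lambda,\rho-|x|\}\}$ and
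\[
 V(x):=g(x)+\int\varphi(z)\,(u-g)\big(x+d(x)(z-4e)\big)\d z,\qquad b(x):=d^{-3}\EE(B_{33d}(x)).
\]
If $x\in D$ is within $\eps$ of $\R^3\setminus\Omega$, then $B_d(x-4de)$ misses $\Omega$ by~(a), so $V(x)=g(x)$. The averaging kernel in $V$ has integral one and is supported in $B_{5d}(x)$. Its $x$-gradient is $\mathrm O(d^{-4})$, as $d$ is $1$-Lipschitz. Therefore, for any $y$,
\begin{equation}\label{V}
 |\nabla V(x)|\lesssim\gamma+d^{-1}\osc(x,5d),\qquad|V(x)-u(y)|\lesssim\gamma d+\fint_{B_{5d}(x)}|u-u(y)|.
\end{equation}
Also, $\osc(x,5d)^2\lesssim\osc(x,11d)^2\lesssim d^2b(x)$ by~\eqref{Poinc}.

Let $x\in D$. We average the second inequality in~\eqref{V} over $y\in\Omega\cap B_d(x)$. By~\eqref{density} and Lemma~\ref{lem:EL}, we obtain $\dist^2(V(x),\NN)\lesssim d^2(\gamma^2+b(x))$. If $d<\lambda$, then $B_{33d}(x)\subseteq\Sigma_{34d}$, and $d^2b\lesssim E$ by~\eqref{shell}. (Here we use that the dimension is three.) If $d=\lambda$, then $d^2b\leq E/\lambda$. Thus $V(D)\subseteq\UU$ if $c_1$ is small, and we may define
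\[
 u':=\pi\circ V\ \text{ in }D,\qquad u':=u\ \text{ elsewhere.}
\]
In $D$ we have $|u'-u|\leq2|V-u|+\dist(u,\NN)$. Let $G\subseteq D$ be a set on which $s/2\leq d\leq s$. By~\eqref{V} with $y=x$, and by~\eqref{transl},
\[
 \|u'-u\|^2_{L^2(G)}\lesssim s^2\big(\gamma^2+\EE(G+B_{5s})\big).
\]
We sum this over $s=2^{-i}\lambda$, $i\geq0$. We also apply it to $G=D\cap\Sigma_\eps$, where $d=\eps$. The results are
\begin{equation}\label{L2}
 \|u'-u\|^2_{L^2(\R^3)}\lesssim\lambda^2(\gamma^2+E),\qquad\|u'-u\|^2_{L^2(\Sigma_\eps)}\lesssim\eps^2(\gamma^2+\eps E).
\end{equation}

\step2{Short translations} We claim that, for $|k|\leq\eps$,
\begin{equation}\label{short}
 \eps^{-2}\int_{B_{\rho+\lambda}}|u'(x+k)-u'(x)|^2\d x\lesssim X:=\lambda E+\lambda^{-2}\|u-c\|^2_{L^2(B_3)}+\gamma^2.
\end{equation}
We split the integral into three parts.

Suppose first that $x$ or $x+k$ lies in $\Omega\setminus B_\rho$. Then $x\in\Sigma_\lambda$, and neither point lies in $B_{\rho-\eps}$. By~\eqref{transl}, \eqref{shell} and~\eqref{L2}, these $x$ contribute at most
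\[
 C\EE(\Sigma_{2\lambda})+C\eps^{-2}\|u'-u\|^2_{L^2(\Sigma_\eps)}\lesssim\lambda E+\gamma^2.
\]

Suppose next that both points lie in $D$. On $B_\eps(x)$ the function $d$ is between $d(x)/2$ and $2d(x)$, so~\eqref{V} gives
\[
 \eps^{-2}|u'(x+k)-u'(x)|^2\lesssim\gamma^2+d^{-2}\osc(x,11d)^2.
\]
On $B_{\rho-\lambda}$ we have $d=\lambda$, and the last term has integral at most $C\lambda^{-2}\|u-c\|^2_{L^2(B_3)}$. On $B_\rho\setminus B_{\rho-\lambda}$ we bound it by $Cb$. The part of this annulus where $s/2<d\leq s$ lies in $\Sigma_s$. By Fubini's theorem, the integral of $b$ over that part is at most $C\EE(\Sigma_{34s})\lesssim sE$. The sum over $s=2^{-i}\lambda$ is at most $C\lambda E$.

In the remaining case, one point lies outside $\Omega$, and the other lies outside $\Omega$ or in $D$. If both are outside, the difference is at most $\gamma\eps$. If $y$ is the point in $D$, then $V(y)=g(y)$. Moreover $\dist(g(y),\NN)\leq\gamma\eps$, because the segment between the two points meets $\partial\Omega$. So the difference is at most $2\gamma\eps$. This proves~\eqref{short}.

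\step3{Comparison} If $|h|\leq\lambda$, we divide $h$ into $\lceil|h|/\eps\rceil$ equal steps and use~\eqref{short}. If $|h|>\lambda$, we use~\eqref{L2}. This gives
\[
 \|u'(\cdot+h)-u'\|^2_{L^2(B_\rho)}\lesssim\begin{cases}(|h|+\eps)^2X&\text{if }|h|\leq\lambda,\\|h|^2(T+E+\gamma^2)&\text{if }|h|>\lambda.\end{cases}
\]
Since $\psi_b(u')=0$ in $D$, it follows that $\int_{B_\rho}e_\eps(u')\lesssim X+\kappa(\eps/\lambda)(T+E)$. Finally, we compare $u$ with $u'$ and cancel the terms that involve no point of $B_\rho$. By minimality, $\EE(B_\rho)\leq2\int_{B_\rho}e_\eps(u')$.
\end{proof}

\subsection{A decay lemma}

\begin{lemma}\label{lem:decay}
Let $0<\mu<1$ and $C_1\geq1$. There exist $\theta\in(0,1/2)$ and $\delta\in(0,1/4)$, depending only on $K,\psi_s,\mu,C_1$, with the following property. Let $\eps,\sigma\in(0,\delta]$, and let $u$ be $(\delta,\delta\sigma)$-flat in $B_1$, with
\begin{equation}\label{dechyp}
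 \EE(B_1)\leq\sigma^2,\qquad\|u(\cdot+h)-u\|^2_{L^2(B_1)}\leq C_1\sigma^2(|h|+\eps)^2\quad\text{for all }h\in\R^3.
\end{equation}
Then $\EE(B_\theta)\leq\theta^{1+2\mu}\sigma^2$.
\end{lemma}
\begin{proof}
Consider any sequence $u_j,\Omega_j,\eps_j,\sigma_j$ that satisfies the hypotheses with $\delta=\delta_j\to0$. We will show that, along a subsequence,
\begin{equation}\label{claim}
 a(s):=\limsup_{j\to\infty}\frac{\EE_j(B_s)}{s\,\sigma_j^2}\leq C_2s^2\qquad\text{for }s=3^{-k}/2,\ k\geq0,
\end{equation}
where $C_2=C_2(K,\psi_s,C_1)$. The lemma then follows by contradiction, with any $\theta=3^{-k}/2$, $k\geq1$, such that $C_2\theta^2<\theta^{2\mu}$.

\step1{Blow-up} Let $\zeta_j:=\fint_{B_1}u_j$ and $v_j:=(u_j-\zeta_j)/\sigma_j$. By~\eqref{dechyp}, we may assume that $\zeta_j\to\zeta$ and that $v_j\to v$ in $L^2_{\mathrm{loc}}(B_1)$ and a.e., with $\|\nabla v\|_{L^2(B_1)}\lesssim1$. By~(a), we may also assume that $\Omega_j\cap B_1$ converges to $H\cap B_1$, where $H$ is an open half-space, $\R^3$ or the empty set. By~(b), $v$ is constant on $B_1\setminus H$.

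Suppose, until the end of Step~2, that $H\cap B_1\neq\emptyset$. We have $\int_{\Omega_j\cap B_1}\dist^2(u_j,\NN)\lesssim\eps_j^2\sigma_j^2$. Along a subsequence, then, $\dist(u_j,\NN)/\sigma_j\to0$ a.e.\ in $H\cap B_1$, and $\zeta\in\NN$. For a.e.\ $x,y\in H\cap B_1$,
\[
 v(x)-v(y)=\lim_{j\to\infty}\sigma_j^{-1}\big(\pi(u_j(x))-\pi(u_j(y))\big)\in\T_\zeta\NN,
\]
because both projections tend to $\zeta$. Up to an additive constant, $v$ therefore takes values in $\T_\zeta\NN$ and vanishes on $B_1\setminus H$.

\step2{The limit equation} We claim that
\begin{equation}\label{limiteq}
 \int L\nabla v\cdot\nabla\phi=0\qquad\text{for all }\phi\in C^\infty_{\mathrm c}(H\cap B_1,\T_\zeta\NN).
\end{equation}
Let $\chi$ be a cut-off function, supported in the interior of $\UU$ and equal to $1$ near $\NN$. For small $w\in\R^m$, set
\[
 \Xi(y,w):=y+\chi(y)\big(\pi(\pi(y)+w)-\pi(y)\big).
\]
This map is smooth, $\Xi(y,0)=y$, $\Xi(\NN,w)\subseteq\NN$, and $\nabla_w\Xi(\zeta,0)$ is the projection onto $\T_\zeta\NN$. For large $j$, the map $u_j':=\Xi(u_j,\sigma_j\phi)$ is an admissible competitor.

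The function $\psi_b(\Xi(\cdot,w))-\psi_b$ vanishes on $\NN$ together with its gradient, and its Hessian tends to zero uniformly as $w\to0$. It is therefore bounded by $\mathrm o(1)\dist^2(\cdot,\NN)$. So the potential energies of $u_j'$ and $u_j$ differ by $\mathrm o(\sigma_j^2)$.

Write $u_j'=u_j+\sigma_j(\phi+\xi_j)$, where $\xi_j(x):=R_j(x,u_j(x))$ and
\[
 R_j(x,y):=\sigma_j^{-1}\big(\Xi(y,\sigma_j\phi(x))-y\big)-\phi(x).
\]
Then $\xi_j=0$ outside $\supp\phi$. With constants that depend on $\phi$, we have $|\nabla_yR_j|\leq C$ and $|\nabla_xR_j|\leq C(|y-\zeta|+\sigma_j)$. Hence
\begin{equation}\label{xi}
 |\xi_j(x+h)-\xi_j(x)|\leq C|u_j(x+h)-u_j(x)|+C|h|\big(|u_j(x)-\zeta|+\sigma_j\big).
\end{equation}
Consider the non-negative bilinear form
\[
 \BB_j(f,f'):=\frac1{4\eps_j^2}\iint K(z)\big(f(x+\eps_jz)-f(x)\big)\cdot\big(f'(x+\eps_jz)-f'(x)\big)\d x\d z.
\]
If $f'$ is supported in $B_1$, only pairs with a point in $B_1$ contribute. So~\eqref{dechyp} and~\eqref{xi} give $\BB_j(\xi_j,\xi_j)\to0$, and the Cauchy-Schwarz inequality gives $|\BB_j(v_j,\xi_j)|^2\leq2\BB_j(\xi_j,\xi_j)\to0$. The minimality of $u_j$, divided by $\sigma_j^2$, now reads
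\begin{equation}\label{minB}
 0\leq2\BB_j(v_j,\phi)+\BB_j(\phi,\phi)+\mathrm o(1)\leq2\BB_j(v_j,\phi)+\int L\nabla\phi\cdot\nabla\phi+\mathrm o(1).
\end{equation}
Let $t:=\frac12\dist(\supp\phi,\partial B_1)$. By the Cauchy-Schwarz inequality, the region $|\eps_jz|>t$ contributes at most $C\kappa(\eps_j/t)^{1/2}$ to $\BB_j(v_j,\phi)$. The rest equals
\[
 \int v_j(x)\cdot\int_{|\eps_jz|\leq t}K(z)\,\frac{2\phi(x)-\phi(x+\eps_jz)-\phi(x-\eps_jz)}{4\eps_j^2}\d z\d x.
\]
The inner integral is supported in a fixed compact subset of $B_1$, and it converges uniformly to $-\operatorname{div}(L\nabla\phi)$ by dominated convergence. Thus $\BB_j(v_j,\phi)\to\int L\nabla v\cdot\nabla\phi$. We pass to the limit in~\eqref{minB} and replace $\phi$ with its small multiples, of either sign. This proves~\eqref{limiteq}.

\step3{Conclusion} Either $v$ is constant or, up to a constant, it solves a strongly elliptic system with constant coefficients in $H\cap B_1$ and vanishes on $B_1\setminus H$. The interior and flat-boundary estimates for such systems~\cite{ADN} give
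\[
 \|\nabla v\|_{L^\infty(B_{1/2})}\lesssim\|\nabla v\|_{L^2(B_1)}\lesssim1,
\]
uniformly in $H$ and $\zeta$. Fix $s\leq1/6$ and $\lambda\leq1/100$. For large $j$, Lemma~\ref{lem:hybrid} applies to $u_j(s\,\cdot)$, with $c=\zeta_j+\sigma_jv(0)$. We have $\gamma=\mathrm o(\sigma_j)$ and, by~\eqref{dechyp}, $E+T=\mathrm O(\sigma_j^2)$. Also $\kappa(\eps_j/(s\lambda))\to0$. Therefore
\[
 a(s)\leq C\lambda\,a(3s)+C\lambda^{-2}s^2,
\]
where $C$ is independent of $s$ and $\lambda$. Choose $\lambda$ so that $9C\lambda\leq1/2$. Then $s^{-2}a(s)\leq\frac12(3s)^{-2}a(3s)+C'$. Since $a(1/2)\leq2$, we obtain~\eqref{claim} by induction.
\end{proof}

\subsection{Proof of Theorem~\ref{th:bdry}}

We rescale so that $B=B_1$. As $r_0\leq1$, this only makes $\partial\Omega$ flatter. We will prove that
\begin{equation}\label{holder}
 |u(x)-u(y)|\lesssim(|x-y|+\eps)^\mu\ \text{ on }B_{3/4},\qquad\dist(u,\NN)\lesssim\eps^\mu\ \text{ on }\Omega\cap B_{3/4}.
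\end{equation}
Together with Lemma~\ref{lem:micro}, this implies the theorem. If $B\subseteq\Omega$, the proof uses neither the geometry of $\Omega$ nor the bound $r_0\leq1$.

\step1{Energy decay down to the radius $\eps$} Let $\theta,\delta$ be given by Lemma~\ref{lem:decay}, for a constant $C_1=C_1(K,\psi_s)$ identified below. Set
\[
 s_k:=\theta^ks_0,\qquad\sigma_k:=\theta^{\mu k}\delta,\qquad d_k:=s_k/\sigma_k,\qquad R_0:=7/8,\qquad R_{k+1}:=R_k-d_k.
\]
Since $\mu<1$, we can choose $s_0\leq1/16$ so small that $\sum_kd_k\leq1/16$, that $s_0\Gamma\leq\delta^2$, and that~(a) holds with $\tau=\delta$ in all balls of radius at most $s_0$ contained in $B_1$. By~\eqref{FE}, we can then choose $\eta$ and $\eps_*\leq\delta s_0$ so that $\EE(B_{15/16})\leq s_0\delta^2$. Thus
\begin{equation}\label{induct}
 \EE(B_{s_k}(x))\leq s_k\sigma_k^2\qquad\text{for all }x\in B_{R_k}
\end{equation}
holds for $k=0$. Suppose it holds for some $k$ with $\eps\leq\delta s_k$, and let $x\in B_{R_{k+1}}$. We claim that
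\[
 \|u(\cdot+h)-u\|^2_{L^2(B_{s_k}(x))}\leq C_1(|h|+\eps)^2s_k\sigma_k^2\qquad\text{for all }h\in\R^3.
\]
For $|h|\leq d_k$ this follows from~\eqref{transl} and~\eqref{induct}. For $|h|>d_k$, the left-hand side is at most $Cs_k^3=Cd_k^2s_k\sigma_k^2$, because $\QQ$ is bounded. This proves the claim and identifies $C_1$.

Hence $u(x+s_k\,\cdot)$ satisfies~\eqref{dechyp} with $\sigma=\sigma_k$. It is $(\delta,\delta\sigma_k)$-flat in $B_1$, since $s_k\Gamma\leq\delta\sigma_k$ (we extend the exterior values by Kirszbraun's theorem). Lemma~\ref{lem:decay} gives~\eqref{induct} for $k+1$. By induction, $\EE(B_r(x))\lesssim r^{1+2\mu}$ for $x\in B_{13/16}$ and $\eps\leq r\leq1/8$.

By~\eqref{Poinc} and the boundedness of $u$, we deduce that $\osc(x,r)\lesssim r^\mu$ for $x\in B_{13/16}$ and $r\geq\eps$. Comparing averages on dyadic balls, we obtain
\begin{equation}\label{ubar}
 |\bar u(x)-\bar u(y)|\lesssim(|x-y|+\eps)^\mu\qquad\text{for }x,y\in B_{13/16}.
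\end{equation}
Moreover, \eqref{density} and the bound on the potential energy in $B_\eps(x)$ give $\dist(\bar u(x),\NN)\lesssim\eps^\mu$ for $x\in\Omega\cap B_{13/16}$.

\step2{Pointwise bounds} Let $w:=|u-\bar u|$ and $x\in B_{25/32}$. By Step~1, $\fint_{B_\eps(x)}w\lesssim\eps^\mu$. If $x\notin\Omega$, then $w(x)\lesssim\Gamma\eps+\osc(x,\eps)\lesssim\eps^\mu$ by~\eqref{density}. If $x\in\Omega$, let $\zeta\in\NN$ be a nearest point to $\bar u(x)$. By~\eqref{ubar} and boundedness, $|\bar u(x+\eps z)-\zeta|\lesssim\eps^\mu(1+|z|)^\mu$ for all $z$. Now~\eqref{Lambda} and~\eqref{EL} give
\[
 c_*|u(x)-\zeta|\leq\int|K(z)|\,|u(x+\eps z)-\zeta|\d z\leq\int|K(z)|\,w(x+\eps z)\d z+C\eps^\mu.
\]
By Lemma~\ref{lem:sup}, $w\lesssim\eps^\mu$ on $B_{3/4}$, and~\eqref{holder} follows.\qed

\subsection{Proof of Theorem~\ref{th:int}}

Once the oscillation is small, only the Euler-Lagrange equations are needed.

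\begin{proposition}\label{prop:W2p}
For each $p\in(3,\infty)$ there is $\delta>0$ with the following property. Let $\eps\leq1/8$, let $u\colon\R^3\to\QQ$ satisfy~\eqref{EL} in $B_1$, and suppose that $|u-\zeta|\leq\delta$ in $B_1$ for some $\zeta\in\NN$. Then there is $v\colon\R^3\to\NN$ such that
\[
 \|\nabla v\|_{W^{1,p}(\R^3)}\lesssim1,\qquad\|u-v\|_{L^p(B_{1/2})}\lesssim\eps^2,\qquad\|u-v\|_{L^\infty(B_{1/4})}\lesssim\eps^{2-3/p}.
\]
\end{proposition}
\begin{proof}
\step1{Flattening $\NN$} Near $\zeta$, the manifold $\NN$ consists of the points $\zeta+Py+\Phi(y)$. Here $\Phi(y)=\Phi(Py)\in(\T_\zeta\NN)^\perp$ is smooth for small $|Py|$, with $\Phi(0)=0$, $\nabla\Phi(0)=0$ and $|\nabla^2\Phi|\lesssim1$. In $B_1$, let $w:=u-\zeta-\Phi(u-\zeta)$. Then $u=\zeta+w+\Phi(w)$, $|w|\leq2\delta$ and $u-P^\perp w\in\NN$. Expanding $\nabla\psi_b$ at the last point, we find
\[
 |\nabla\psi_b(u)-Aw|\leq\omega(\delta)|P^\perp w|,
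\]
where $\omega(\delta)\to0$ as $\delta\to0$, uniformly in $\zeta$.

Let $d_k:=2^{-k-4}$. Take cut-off functions $\chi_k\in C^\infty_{\mathrm c}(B_1,[0,1])$ such that $\chi_0=1$ on $B_{1/2}$, $\chi_{k+1}=1$ within distance $d_k$ of $\supp\chi_k$, and $|\nabla^i\chi_k|\lesssim d_k^{-i}$ for $i=1,2$. Fix $k$, and write $\chi:=\chi_k$, $d:=d_k$ and $f:=\chi_{k+1}w$. The bounded maps $u$ and $\zeta+f+\Phi(f)$ agree within distance $d$ of $\supp\chi$. So their images under $\LL_\eps$ differ by at most $Cd^{-2}$ on $\supp\chi$. By~\eqref{EL},
\begin{equation}\label{eqf}
 |(\LL_\eps+\eps^{-2}A)f|\leq|\LL_\eps\Phi(f)|+\omega(\delta)\eps^{-2}|P^\perp f|+Cd^{-2}\qquad\text{on }\supp\chi.
\end{equation}

\step2{The error terms} Split $f=f_1+f_2$ as in the definition of $\|f\|_*$. Since $|f_1|\leq2\delta$, we have $|\Phi(f)-\Phi(f_1)|\lesssim\delta|f_2|$. The Gagliardo-Nirenberg inequality $\|\nabla f_1\|_{2p}^2\lesssim\|f_1\|_\infty\|\nabla^2f_1\|_p$ (see~\cite{Ni}) gives $\|\nabla^2(\Phi\circ f_1)\|_p\lesssim\delta\|\nabla^2f_1\|_p$. By~\eqref{Lbound},
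\begin{equation}\label{nonlin}
 \|\LL_\eps\Phi(f)\|_p\lesssim\delta\|f\|_*.
\end{equation}
Next, consider the commutator
\[
 \mathcal Cf(x):=\LL_\eps(\chi f)(x)-\chi(x)\LL_\eps f(x)=\eps^{-2}\int K(z)\big(\chi(x)-\chi(x+\eps z)\big)f(x+\eps z)\d z.
\]
In $\mathcal Cf_1$ we add and subtract $f_1(x)$. Using that $K$ is even, and then interpolating, we get
\[
 \|\mathcal Cf_1\|_p\lesssim d^{-2}\|f_1\|_p+d^{-1}\|\nabla f_1\|_p\lesssim\delta\|\nabla^2f_1\|_p+\delta^{-1}d^{-2}\|f\|_p.
\]
We also have $\|\mathcal Cf_2\|_p\lesssim\eps^{-2}\min(1,\eps/d)\|f_2\|_p$. This last quantity is at most $\delta\|f\|_*$ if $\eps\leq\delta d$, and at most $2\delta^{-2}d^{-2}\|f\|_p$ otherwise. Thus
\begin{equation}\label{comm}
 \|\mathcal Cf\|_p\lesssim\delta\|f\|_*+\delta^{-2}d^{-2}.
\end{equation}

\step3{Absorption} We apply Proposition~\ref{prop:Lp} to $\chi f=\chi_kw$. By~\eqref{eqf}--\eqref{comm},
\[
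 \|\chi_kw\|_*\leq C(\delta+\omega(\delta))\|\chi_{k+1}w\|_*+C\delta^{-2}4^k,
\]
with $C$ independent of $\delta$. Fix $\delta$ so that $C(\delta+\omega(\delta))\leq1/8$. As $\|\chi_kw\|_*\lesssim\eps^{-2}$ for all $k$, iteration gives $\|\chi_0w\|_*\lesssim1$.

Now let $f:=\chi_0w$ and $v:=\zeta+Pf_1+\Phi(f_1)$. This map is $\NN$-valued, and $\|\nabla v\|_{W^{1,p}}\lesssim1$ as in Step~2. On $B_{1/2}$ we have $|u-v|\lesssim|P^\perp f|+|f_2|$, which proves the $L^p$ bound.

Let $\beta:=2-3/p$ and $x\in B_{3/8}$. By H\"older's inequality, $\fint_{B_\eps(x)}|u-v|\lesssim\eps^\beta$. By Morrey's inequality, $[\nabla v]_{C^{\beta-1}(\R^3)}\lesssim1$. Since $K$ is even, this implies $|\int K(z)(v(x+\eps z)-v(x))\d z|\lesssim\eps^\beta$. So~\eqref{Lambda} and~\eqref{EL} give
\[
 c_*|u(x)-v(x)|\leq\Big|\int K(z)\big(u(x+\eps z)-v(x)\big)\d z\Big|\leq\int|K(z)|\,|u-v|(x+\eps z)\d z+C\eps^\beta.
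\]
The $L^\infty$ bound follows from Lemma~\ref{lem:sup}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:int}]
We rescale so that $B_{r_0}(x_0)=B_1$, and choose $\eta,\eps_*$ so that~\eqref{holder} holds with $\mu=1/2$. Fix $p>3$. We claim that
\begin{equation}\label{final}
 \begin{gathered}
 \|\nabla^2\bar u\|_{L^p}+\eps^{-2}\|u-\bar u\|_{L^p}+\eps^{-2}\|\dist(u,\NN)\|_{L^p}\leq C_p,\\
 \|\nabla\bar u\|_{L^\infty}+\eps^{3/p-2}\|u-\bar u\|_{L^\infty}\leq C_p,
 \end{gathered}
\end{equation}
where the norms are taken on $B_{5/8}$.

In the setting of Proposition~\ref{prop:W2p}, these bounds hold on $B_{1/8}$. To see this, write $\bar u=\varphi_\eps*v+\varphi_\eps*(u-v)$. Each derivative of the second term costs a factor $\eps^{-1}$. Since $\varphi$ is even, $\varphi_\eps*v-v$ is $\mathrm O(\eps^2)$ in $L^p$ and $\mathrm O(\eps^{2-3/p})$ in $L^\infty$.

By~\eqref{holder}, there is $r=r(p)\in(0,1/8)$ such that the proposition applies to $u(x+r\,\cdot)$ for all $x\in B_{5/8}$, provided $\eps\leq r/8$. A covering argument gives~\eqref{final} for these $\eps$. For $\eps>r/8$, \eqref{final} follows from the boundedness of $u$.

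The first line of~\eqref{final} implies~(ii). The second, with $p=6$, gives $|u(x)-u(y)|\lesssim|x-y|+\eps$ on $B_{5/8}$. This proves~(i), and Lemma~\ref{lem:micro} gives~(iii).
\end{proof}

\subsection{Proof of Theorem~\ref{th:conv}}

Take the subsequence and the map $u_0$ from Proposition~\ref{prop:energy}. Let $x_0\in\overline\Omega\setminus S[u_0]$. For any $\eta>0$ there are arbitrarily small radii $r_0$ with $\int_{B_{r_0}(x_0)}L\nabla u_0\cdot\nabla u_0<\eta^2r_0$. By~\eqref{FE} and Proposition~\ref{prop:energy}, the condition~\eqref{small} holds for small $\eps$. If $x_0\in\Omega$, Theorem~\ref{th:int} applies. If $x_0\in\partial\Omega$ and $u_{\mathrm{bd}}$ is as in~(iii), Theorem~\ref{th:bdry} applies, since the trace of $u_{\mathrm{bd}}$ is $\NN$-valued by~\eqref{BD}. In both cases,
\[
 \Big|u_\eps(x)-\fint_{B_s(x)}u_\eps\Big|\leq C(s+\eps)^{1/2}\qquad\text{for }x\in B':=B_{r_0/4}(x_0),\ s<r_0/4,
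\]
where $C$ now depends on $r_0$. For fixed $s$ the averages converge uniformly. Hence $u_\eps$ converges uniformly on $B'$, to a representative of $u_0$. If $x_0\in\Omega$, then $\bar u_\eps$ is also bounded in $W^{2,p}(B_{r_0/2}(x_0))$ for all $p<\infty$, so it converges there in $C^{1,\alpha}$ for all $\alpha<1$. This proves (i) and~(iii).

Assume now $(\mathrm K_{2,1})$, and let $x_0\in\Omega$. Then $K_\eps*u_\eps$ is of class $C^1$. So is $u_\eps$ in $\Omega$, by~\eqref{EL} and the inverse function theorem, and
\[
 \nabla^2\psi_s(u_\eps(x))\,\partial_iu_\eps(x)=\int\partial_iK(z)\,\frac{u_\eps(x-\eps z)-u_\eps(x)}{\eps}\d z.
\]
For $x\in B'$, the quotient is bounded by $C(1+|z|)$, by Theorem~\ref{th:int}(i) and the boundedness of $u_\eps$. By~\eqref{final}, $u_\eps-\bar u_\eps=\mathrm O(\eps^{3/2})$ on $B_{r_0/2}(x_0)$. So, for each $z$, the quotient tends to $-\nabla u_0(x)z$ uniformly on $B'$. By dominated convergence and an integration by parts, the right-hand side tends to $\bar K\partial_iu_0$ uniformly on $B'$. Differentiating $\Lambda(u_0)=\bar Ku_0$ shows that $\bar K\partial_iu_0=\nabla^2\psi_s(u_0)\partial_iu_0$. By (H\textsubscript2), we conclude that $\nabla u_\eps\to\nabla u_0$ uniformly on $B'$.\qed

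\subsection{Proof of Theorem~\ref{th:sharp}}

The idea is that a narrow bump in the tail of $K$ copies a narrow bump of the datum into $\Omega$. For $j\geq3$, let $\eps_j:=2^{-j^2}$ and $y_j:=(2+2^{-j})e_1$. We choose masses $a_j$ and widths $t_j$ as
\[
 a_j:=2^{-j}\eps_j^q,\quad t_j:=\eps_j^{q-\nu}\qquad\text{or}\qquad a_j:=\exp(-1/\eps_j),\quad t_j:=\exp(-1/\eps_j^2),
\]
for the first and the second example respectively. Define $K:=k\bar K$, where
\[
 k:=\Big(1-2\sum_ja_j\Big)\varphi+\sum_ja_j\Big(\varphi_{t_j}(\cdot-y_j/\eps_j)+\varphi_{t_j}(\cdot+y_j/\eps_j)\Big).
\]
This kernel is smooth, has integral $\bar K$ and satisfies (K). In the first example $(\mathrm K_{q,\nu})$ holds, because $a_j\eps_j^{-q}=a_jt_j^{-1}\eps_j^{-\nu}=2^{-j}$. In the second, all moments of $K$ are finite.

Let $h_j:=\eps_jt_j\leq2^{-j-5}$. Take $\zeta\in\NN$ and $b\neq0$ with $\zeta+b\in\QQ$. Let $\chi\in C^\infty_{\mathrm c}(B_2,[0,1])$ equal $1$ on $B_1$, and set
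\[
 u_{\mathrm{bd}}(x):=\chi(x/3)\,\zeta+\sum_j\chi\big((x-y_j)/h_j\big)\,b.
\]
For $i\neq j$, the balls $B_{5h_j}(y_j)$ and $B_{2h_i}(y_i)$ are disjoint and lie in $B_3\setminus B_2$. Since $\QQ$ is convex and $\sum h_j<+\infty$, the condition~\eqref{BD} holds. The only minimiser of $E_0$ in $\mathscr A_0$ equals $\zeta$ in $B_1$. Hence $F_{\eps_j}(u_j,B_1)\to0$, by Proposition~\ref{prop:energy}.

Let $x_j:=4h_je_2$. By~\eqref{EL},
\[
 \Lambda(u_j(0))-\Lambda(u_j(x_j))=\bar K\int k(z)\big(u_j(\eps_jz)-u_j(x_j+\eps_jz)\big)\d z.
\]
The bump of $k$ centred at $y_j/\eps_j$ contributes exactly $a_j\bar Kb$, and its mirror image contributes zero. The bumps of index $i>j$ contribute $\mathrm O(\sum_{i>j}a_i)=\mathrm o(a_j)$. On the support of the other terms of $k$, we have $|\eps_jz|\leq4\eps_j/\eps_{j-1}\to0$. For large $j$, these terms therefore contribute at most $C[u_j]_{C^\mu(B_r)}h_j^\mu$. The left-hand side obeys the same bound, because $\Lambda$ is Lipschitz on $\QQ_0$. Thus, for large $j$,
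\[
 [u_j]_{C^\mu(B_r)}\gtrsim a_j\,(\eps_jt_j)^{-\mu}.
\]
In the first example the right-hand side is $2^{-j}\eps_j^{\,q-\mu(q+1-\nu)}$, which diverges when $\mu>\mu(q,\nu)$. In the second, it diverges for all $\mu>0$.\qed

\section{Generalisation to finite-thickness boundary conditions}

As in~\cite[Section~5]{CT}, one may prescribe $u=u_{\mathrm{bd}}$ only on a layer $\Omega_\eps\setminus\Omega$, where $\Omega_\eps\supseteq\Omega$ is open, and minimise
\[
 \tilde E_\eps(u):=\frac1{\eps^2}\int_\Omega\psi_s(u)\d x-\frac1{2\eps^2}\int_{\Omega_\eps\times\Omega_\eps}K_\eps(x-y)u(x)\cdot u(y)\d x\d y.
\]
The results of~\cite{CT} require a layer of thickness at least of order $\eps^\beta$, with $0<\beta<1-7/(2q)$. Thinner layers suffice.

\begin{theorem}
Assume~\eqref{BD}, and let $\tilde u_\eps$ be minimisers of $\tilde E_\eps$. Theorem~\ref{th:int} holds for $\tilde u_\eps$, with no condition on $\Omega_\eps$. Suppose, moreover, that $\int|z|^q|K|\d z<+\infty$ for some $q\geq2$, and that
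\[
 d_\eps:=\dist(\Omega,\R^3\setminus\Omega_\eps)\geq\tau\,\eps^{(q-2)/(q-1)}
\]
for some $\tau>0$. Then parts \textup{(i)} and \textup{(ii)} of Theorem~\ref{th:conv} hold for $\tilde u_\eps$.
\end{theorem}
\begin{proof}
The functional $\tilde E_\eps$ is~\eqref{meanfield}, evaluated at the extension by $0\in\QQ$ outside $\Omega_\eps$. So this extension of $\tilde u_\eps$ is a minimiser in $\Omega$, and Theorem~\ref{th:int} applies to it.

If we extend by $u_{\mathrm{bd}}$ instead, then $E_\eps-\tilde E_\eps$ is constant on $\mathscr A$, up to the interaction between $\Omega$ and $\R^3\setminus\Omega_\eps$. Since $|\{x\in\Omega\colon x+h\notin\Omega\}|\leq C|h|$, that term is bounded by
\[
 \frac C\eps\int_{|z|\geq d_\eps/\eps}|z|\,|K(z)|\d z\leq\frac{C\eps^{q-2}}{d_\eps^{q-1}}\int_{|z|\geq d_\eps/\eps}|z|^q|K(z)|\d z\to0.
\]
Hence Proposition~\ref{prop:energy} applies to the second extension. The two extensions agree in $\Omega$, and $F_\eps(\cdot,B)$ depends only on the values in $B$. The proof of Theorem~\ref{th:conv}(i)--(ii) therefore carries over.
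\end{proof}

\end{document}
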